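\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Lr}{\mathcal L^r}
\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathbb N}
\newcommand{\wlim}{w^*\text{-}\lim}

\begin{document}

\title[A short proof of the automatic regularity of derivations]
{A short proof of the automatic regularity\\ of derivations from ideals of $\Lr(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under fewer hypotheses and with a norm estimate, of Blanco's theorem on the regularity of bounded derivations from ideals of regular operators into dual Banach lattice modules, and of its non-atomic extension.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator between Banach lattices need not be regular, and the pairs of lattices for which it always is are rather special (see, for instance, \cite{AW}). More can be expected of operators that respect an algebraic structure. In \cite{Bl}, following his work on algebra homomorphisms, Blanco studied this question for derivations. His main theorem \cite[Theorem~3.4]{Bl} gives conditions on an atomic Banach lattice $X$, a closed Riesz algebra ideal $\A$ of $\Lr(X)$ and a Banach lattice $\A$-module $\X$ which force all bounded derivations $D:\A\to\X'$ to be regular. It is extended to non-atomic lattices in \cite[Theorem~4.1]{Bl}.

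The only earlier proof we know of is the original one. It depends on a regularity criterion for derivations of topological Riesz algebras \cite[Theorem~3.2]{Bl}, which is itself lengthy to establish. In order to apply the criterion, one puts auxiliary locally convex topologies on $\A$ and $\X'$, selects a subsequence of the rank-one band projections $q_i$ of $X$ along which $D$ can be controlled, and factors an approximate identity through that subsequence. The selection is made separately under each of three alternative hypotheses.

The purpose of this note is to show that none of this is needed. An average over signs produces an inner derivation that agrees with $D$ at \emph{every} $q_i$. The difference $\Delta$ of the two derivations then acts entry by entry, that is, $\Delta(q_itq_j)=q_i\Delta(t)q_j$, and its regularity follows from the triangle inequality and a passage to the limit. The three alternative hypotheses disappear from the statement, together with two others, and we obtain a bound for the regular norm of $D$. With this bound the non-atomic theorem takes only a few lines.

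The ingredients have known sources. The averaging is the classical argument for the amenability of $c_0$ (see Johnson \cite{Jo}), and adjusting a cocycle so that it vanishes on an amenable subalgebra is a standard device in Hochschild cohomology (see \cite{JKR} and \cite{Ly}). The comparison of matrix entries comes from the proof of \cite[Theorem~3.1]{Bl}. The commuting maps $E$ and $F$ below, and their use in locating the range of a derivation, come from the proof of \cite[Theorem~3.4]{Bl}. Blanco also appeals to amenability, in \cite[Corollary~3.8]{Bl}, where a symmetric basis makes $D$ inner on all the finite-rank operators. Our point is that innerness on the diagonal always holds, and that subtracting the inner part at the outset leaves very little to prove. No result of \cite{Bl} is assumed.

Section~2 fixes the terminology. The main theorem is proved in Section~3 and its non-atomic extension in Section~4. Each of these two sections closes with some special cases.

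\section{Background and terminology}

Scalars may be real or complex. We write $X'$ for the dual of a Banach space $X$, $[S]$ for the closed linear span of $S\subseteq X$, and $\lambda\otimes x$ for the operator $\xi\mapsto\lambda(\xi)x$.

A linear map $T:X\to Y$ between Banach lattices is {\bf regular} if it lies in the linear span of the positive maps. We shall use the following standard facts, for which see \cite{AB} and, in the complex case, \cite[Sections~II.11 and~IV.1]{Sc}.
\begin{itemize}
\item[(a)] (Riesz--Kantorovich.) If $Y$ is order complete, then $T$ is regular precisely when $\{|Tt|:|t|\le a\}$ is bounded above for each $a\in X_+$. The supremum of this set is then $|T|(a)$, and the regular norm of $T$ is $\|T\|_r=\||T|\|$.
\item[(b)] A dual Banach lattice is order complete, and its increasing norm-bounded sequences converge weak* to their suprema.
\item[(c)] For $y\in X'$ and $w\in X'_+$, one has $|y|\le w$ if and only if $|y(x)|\le w(x)$ $(x\in X_+)$. Hence inequalities of the form $|y|\le w$ pass to weak* limits.
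\end{itemize}

The algebra $\Lr(X)$ of regular operators on $X$ always carries the regular norm, for which $\|\lambda\otimes x\|_r=\|\lambda\|\|x\|$. A {\bf Riesz algebra ideal} of $\Lr(X)$ is a two-sided algebra ideal that is also a Riesz subspace. We exclude the zero ideal, for which there is nothing to prove. Every such ideal $\A$ then contains all finite-rank operators: if $a\in\A$ and $\nu(au)=1$, then $\lambda\otimes x=(\nu\otimes x)a(\lambda\otimes u)$. The closure of the finite-rank operators in $\Lr(X)$ is a closed Riesz algebra ideal, denoted $\A^r(X)$.

Let $\A$ be a closed Riesz algebra ideal of $\Lr(X)$. A {\bf Banach lattice $\A$-module with constant $M\ge1$} is a Banach lattice $\X$ which is an $\A$-bimodule and satisfies
\[
|ax|\le|a||x|,\quad |xa|\le|x||a|,\quad \max\{\|ax\|,\|xa\|\}\le M\|a\|\|x\|
\qquad(a\in\A,\ x\in\X).
\]
(The first two conditions are the usual reformulation of the positivity of the module products.) With $(ay)(x):=y(xa)$ and $(ya)(x):=y(ax)$, the dual $\X'$ is again such a module, with the same constant, and multiplication by a fixed element of $\A$ is weak*-continuous on it. A {\bf derivation} $D:\A\to\X'$ is a linear map with $D(ab)=aD(b)+D(a)b$. Each $z\in\X'$ defines an {\bf inner} derivation $\delta_z(a):=az-za$. It is regular, since
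\begin{equation}\label{inner}
|\delta_z(t)|\le a|z|+|z|a\qquad(|t|\le a).
\end{equation}

Finally, a {\bf basis of atoms} for a Banach lattice $X$ is a Schauder basis $(x_i)$ of pairwise disjoint positive vectors of norm one. Its biorthogonal functionals $x_i^*$ are positive. We set
\[
q_i:=x_i^*\otimes x_i\quad\text{and}\quad e_n:=q_1+\dots+q_n .
\]
The $q_i$ are positive idempotents, $q_iq_j=0$ for $i\ne j$, and every finite sum of distinct $q_i$'s has norm at most one. The basis is {\bf shrinking} if $\|\lambda e_n-\lambda\|\to0$ for all $\lambda\in X'$.

\section{The atomic case}

Throughout this section $X$ is a Banach lattice with a basis of atoms $(x_i)$, $\A$ is a closed Riesz algebra ideal of $\Lr(X)$, and $\X$ is a Banach lattice $\A$-module with constant $M$. We begin with the averaging argument.

\begin{lem}\label{avg}
For every bounded derivation $D:\A\to\X'$ there is $z\in\X'$ such that $\|z\|\le4M\|D\|$ and $D(q_i)=\delta_z(q_i)$ $(i\in\N)$.
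\end{lem}

\begin{proof}
Adjoin a new identity $1$ to $\A$, let it act as the identity on both sides of $\X'$, and extend $D$ to a derivation by $D(1):=0$. The elements $1-2\sum_{i\in S}q_i$, with $S\subseteq\{1,\dots,n\}$, form an abelian group $G_n$ of order $2^n$ in which $g^2=1$ for all $g$. Put
\[
z_n:=2^{-n}\sum_{g\in G_n}gD(g).
\]
If $g=1-2q\in G_n$, then $D(q)=qD(q)+D(q)q$, so $gD(g)=2(qD(q)-D(q)q)$. Thus $\|z_n\|\le4M\|D\|$. For $h\in G_n$, replacing $g$ by $gh$ in the sum gives
\[
z_n=2^{-n}\sum_{g\in G_n}hg\big(D(g)h+gD(h)\big)=hz_nh+hD(h).
\]
Multiplying on the left by $h$, we get $D(h)=hz_n-z_nh$. The choice $h=1-2q_i$ shows that $D(q_i)=q_iz_n-z_nq_i$ whenever $n\ge i$. Any weak* cluster point $z$ of $(z_n)$ is therefore as required.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Suppose that $(x_i)$ is shrinking, that $[\A\A]=\A$, and that
\begin{equation}\label{H}
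\sup_ne_nay=ay\quad\text{and}\quad\sup_nyae_n=ya\qquad(a\in\A_+,\ y\in\X'_+).
\end{equation}
Then every bounded derivation $D:\A\to\X'$ is regular, and $\|D\|_r\le17M^4\|D\|$.
\end{thm}

\begin{rem}\label{compare}
Theorem~\ref{main} contains \cite[Theorem~3.4]{Bl}. There too $(x_i)$ is a shrinking basis of atoms, and both $\A\A=\A$ and (\ref{H}) are assumed. The remaining hypotheses of that theorem, none of which we shall use, are the following:
\begin{itemize}
\item[--] $X$ is a $1$-unconditional sum of atomic lattices which satisfy, with a common constant, a weak form of subsymmetry called $(\star)$;
\item[--] the maps $E$ and $F$ defined below have weak*-closed ranges;
\item[--] at least one of three alternatives holds: (i) for each $i$, no sequence in $\prod_nq_n\X'q_i$ or in $\prod_nq_i\X'q_n$ has a subsequence equivalent to the unit vector basis of $c_0$; (ii) $X$ is reflexive and the spaces $q_i\X'q_j$ are finite dimensional; (iii) all bounded derivations $\A^r(X)\to\X'$ are inner.
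\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $z$ from Lemma~\ref{avg} and put $\Delta:=D-\delta_z$. This is a bounded derivation which vanishes at every $q_i$, so
\begin{equation}\label{mod}
\Delta(q_it)=q_i\Delta(t)\quad\text{and}\quad\Delta(tq_i)=\Delta(t)q_i\qquad(t\in\A,\ i\in\N).
\end{equation}
By (b) and linearity, the formulas
\[
Ey:=\wlim_me_my\quad\text{and}\quad Fy:=\wlim_nye_n\qquad(y\in\X')
\]
define positive operators of norm at most $M$. They commute, because for positive $y\in\X'$ and $x\in\X$ both $(EFy)(x)$ and $(FEy)(x)$ equal $\sup_{m,n}(e_mye_n)(x)$.

\smallskip
$\bullet$ \emph{The map $EF\Delta$ is regular:} Let $t,a\in\A$ with $|t|\le a$. Then $|x_i^*(tx_j)|\le x_i^*(ax_j)$, so $q_itq_j=\alpha_{ij}q_iaq_j$ for some scalars with $|\alpha_{ij}|\le1$. By (\ref{mod}),
\[
|e_m\Delta(t)e_n|=\Big|\sum_{i\le m,\,j\le n}\alpha_{ij}\,q_i\Delta(a)q_j\Big|
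\le\sum_{i\le m,\,j\le n}q_i|\Delta(a)|q_j=e_m|\Delta(a)|e_n .
\]
Letting first $n$ and then $m$ tend to infinity, we obtain from (c) that
\begin{equation}\label{key}
|EF\Delta(t)|\le EF|\Delta(a)|\qquad(|t|\le a).
\end{equation}

\smallskip
$\bullet$ \emph{The map $EF\Delta$ equals $\Delta$:} Fix $t\in\A$ and put $y:=\Delta(t)$. We have $q_it=(x_i^*t)\otimes x_i$ and $tq_j=x_j^*\otimes tx_j$. As $(x_i)$ is a shrinking basis, it follows that $\lim_ne_mte_n=e_mt$ and $\lim_me_mte_n=te_n$ in the norm of $\A$. Applying $\Delta$ and using (\ref{mod}), we get $e_m(Fy)=e_my$ and $(Ey)e_n=ye_n$ for all $m$ and $n$. Hence
\[
Ey=EFy=FEy=Fy .
\]
By (\ref{H}) and linearity, $I-E$ vanishes on $\A\X'$ and $I-F$ vanishes on $\X'\A$. These two operators commute, so their product annihilates $\Delta(bc)=b\Delta(c)+\Delta(b)c$ for all $b,c\in\A$. Since $[\A\A]=\A$, it annihilates $y$ as well. Therefore
\[
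y=Ey+Fy-EFy=EFy .
\]

\smallskip
Combining $\Delta=EF\Delta$ with (\ref{key}) and (\ref{inner}), we arrive at
\[
|D(t)|\le EF|\Delta(a)|+a|z|+|z|a\qquad(|t|\le a),
\]
and $D$ is regular by (a). Lastly, $2M\|z\|\le8M^2\|D\|$ and $\|\Delta\|\le\|D\|+2M\|z\|$, whence
\[
\|D\|_r\le M^2\|\Delta\|+2M\|z\|\le(9M^2+8M^4)\|D\|\le17M^4\|D\|.\qedhere
\]
\end{proof}

We record what happens for the smallest and the largest ideal. For the smallest, no condition on the module is left (compare \cite[Corollary~3.10]{Bl}).

\begin{cor}\label{small}
If $(x_i)$ is shrinking and $\X$ is any Banach lattice $\A^r(X)$-module, then every bounded derivation $D:\A^r(X)\to\X'$ is regular.
\end{cor}

\begin{proof}
We have $e_na\to a$ and $ae_n\to a$ in norm for rank-one operators $a$, and hence for all $a\in\A^r(X)$. This gives both $[\A\A]=\A$ and (\ref{H}) for $\A=\A^r(X)$.
\end{proof}

For the largest ideal the basis need not be shrinking. The next result thus contains \cite[Corollaries~3.7 and~3.8]{Bl} and also applies to $X=\ell_1$, a space not covered by the original argument (see \cite[Remark~3.9]{Bl}).

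\begin{cor}
Let $e:=\mathrm{id}_X$ and let $\X$ be a Banach lattice $\Lr(X)$-module with $\sup_ne_ny=ey$ and $\sup_nye_n=ye$ $(y\in\X'_+)$. Then all bounded derivations $D:\Lr(X)\to\X'$ are regular.
\end{cor}

\begin{proof}
Write $D=\delta_z+\Delta$ as above. The proof of (\ref{key}) used only the standing assumptions of this section, and now $EFy=eye$. So $t\mapsto e\Delta(t)e$ is regular. The other two terms on the right of
\[
\Delta(t)=\Delta(ete)=\Delta(e)t+e\Delta(t)e+t\Delta(e)
\]
are multiplications by a fixed element of $\X'$, and so they are regular in $t$ too.
\end{proof}

\section{The non-atomic case}

The estimate in Theorem~\ref{main} does not depend on the lattice, so it can be applied to many atomic sublattices at once. We use the set-up of \cite[Section~4]{Bl}.

Let $X$ be any Banach lattice, $\A$ a closed Riesz algebra ideal of $\Lr(X)$, and $\sigma$ a non-zero positive projection of $X$ onto a Riesz subspace. Write $\sigma=\imath_\sigma p_\sigma$, where $p_\sigma:X\to\sigma(X)$ is the corestriction of $\sigma$ and $\imath_\sigma:\sigma(X)\to X$ is the inclusion. Then
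\[
j_\sigma:\Lr(\sigma(X))\to\Lr(X),\quad c\mapsto\imath_\sigma cp_\sigma,
\]
is a positive algebra homomorphism of norm at most $\|\sigma\|$. The closed ideal $\A_\sigma:=j_\sigma^{-1}(\A)$ is a Riesz subspace of $\Lr(\sigma(X))$, since $j_\sigma(|c|)=\sigma|j_\sigma(c)|\sigma$ $(c\in\A_\sigma)$. Through $j_\sigma$, a Banach lattice $\A$-module $\X$ with constant $M$ becomes a Banach lattice $\A_\sigma$-module $\X_\sigma$ with constant $\|\sigma\|M$.

\begin{thm}\label{nonatomic}
Let $X$, $\A$ and $\X$ be as just described, and let $\Pi$ be a net of positive projections of $X$ onto Riesz subspaces, with $K:=\sup_{\sigma\in\Pi}\|\sigma\|<\infty$. Suppose that, for each $\sigma\in\Pi$,
\begin{itemize}
\item[--] $\sigma(X)$ has a shrinking basis of atoms;
\item[--] $[\A_\sigma\A_\sigma]=\A_\sigma$; and
\item[--] condition $(\ref{H})$ holds for this basis, $\A_\sigma$ and $\X_\sigma$.
\end{itemize}
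If $D:\A\to\X'$ is a bounded derivation with $\wlim_\sigma D(\sigma t\sigma)=D(t)$ $(t\in\A)$, then $D$ is regular and $\|D\|_r\le17K^6M^4\|D\|$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~4.1]{Bl}. In that theorem $\Pi$ is in addition directed by inclusion of the ranges, the union of the ranges is dense in $X$, and counterparts of the hypotheses listed in Remark~\ref{compare} are imposed.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{nonatomic}]
Each $D_\sigma:=Dj_\sigma:\A_\sigma\to\X_\sigma'$ is a derivation of norm at most $K\|D\|$. By Theorem~\ref{main} it is regular, with $\|D_\sigma\|_r\le17K^5M^4\|D\|$. Fix $a\in\A_+$ and put $w_\sigma:=|D_\sigma|(p_\sigma a\imath_\sigma)$. Then $\|w_\sigma\|\le17K^6M^4\|D\|\|a\|$, so some subnet of $(w_\sigma)$ has a weak* limit $w$, which obeys the same bound. If $|t|\le a$, then $|p_\sigma t\imath_\sigma|\le p_\sigma a\imath_\sigma$, and therefore
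\[
|D(\sigma t\sigma)|=|D_\sigma(p_\sigma t\imath_\sigma)|\le w_\sigma\qquad(\sigma\in\Pi).
\]
Passing to the limit along the subnet gives $|D(t)|\le w$, and (a) completes the proof.
\end{proof}

As in the atomic case, the conditions on the module are automatic for $\A^r(X)$ (compare \cite[Corollary~4.4]{Bl}).

\begin{cor}
Let $\Pi$ be a bounded net of positive projections of $X$ onto Riesz subspaces with shrinking bases of atoms. Suppose that $\sigma x\to x$ and $\lambda\sigma\to\lambda$ in norm for all $x\in X$ and $\lambda\in X'$. Then, for any Banach lattice $\A^r(X)$-module $\X$, all bounded derivations $D:\A^r(X)\to\X'$ are regular.
\end{cor}

\begin{proof}
For $\A=\A^r(X)$ we have $\A_\sigma=\A^r(\sigma(X))$, so the three conditions of Theorem~\ref{nonatomic} hold by the proof of Corollary~\ref{small}. Moreover, $\|\sigma t\sigma-t\|_r\to0$ for rank-one operators $t$, and hence for all $t\in\A^r(X)$. Thus $D(\sigma t\sigma)\to D(t)$ in norm.
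\end{proof}

The corollary applies, for example, to $X=L^p[0,1]$ with $1<p<\infty$. One takes for $\Pi$ the conditional expectations associated with the countably infinite partitions of $[0,1]$ into sets of positive measure, directed by refinement modulo null sets.

\end{document}
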